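\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\s}{\mathsf{s}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\slo}{\widehat{\s}_{\mathrm{lo}}}
\newcommand{\shi}{\widehat{\s}_{\mathrm{hi}}}

\title{Minimax Rates for Counting Motifs with\\ Neighborhood Sampling of Any Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each vertex of a graph is sampled with probability $p$, and its neighborhood of radius $r$ is revealed. We estimate the number of induced copies of a connected $k$-vertex motif $h$, over graphs with maximum degree at most $d$ and at most $s$ copies. For all $p\in(0,1)$, all $s\ge1$, and all $d$ exceeding the maximum degree of $h$, we prove the following.
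\begin{itemize}
\item For $r=1$ and every connected $h$, the minimax squared error is of order $(1-p)^2(s\psi\wedge s^2)$, where $\psi=d/p^{k-1}$ if $pd\le1$ and $\psi=d^{k-2}/p^2$ if $pd\ge1$. This proves a conjecture of Klusowski and Wu, in the form given by their variance calculation.
\item For $r\ge2$, the rate depends on $h$ through two explicit integers: a domination number and the size of the smallest ball around two vertices. We determine it for every connected motif when $r\ge3$. When $r=2$ we do so except for a special family of motifs in the range $1\ll d\ll1/p$.
\end{itemize}
One unbiased estimator, which knows neither $d$ nor $s$, attains these rates whenever $s\ge\psi$.
\end{abstract}

\tableofcontents

\section{Introduction}

Counts of small connected patterns, or motifs, are standard summaries of a network \cite{Milo}. Often the network is seen only through a survey that selects random vertices and follows their links for a fixed number of steps \cite{Goodman}. Inverse probability weighting \cite{HT} gives unbiased estimates from such data, but it does not tell us how accurate an estimate can be.

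Klusowski and Wu \cite{KW} posed this as a minimax problem. They solved it for every connected motif under subgraph sampling, where only edges between sampled vertices are seen. For neighborhood sampling they proved an upper bound and conjectured that it is sharp for every connected motif. They gave lower bounds for cliques and for motifs on at most four vertices. Their paper leaves three questions:
\begin{itemize}
\item Under neighborhood sampling, is every connected motif on $k$ vertices equally hard to count?
\item What is the optimal error when each sample reveals a neighborhood of radius $r>1$?
\item Can the optimal error be attained when the maximum degree is unknown?
\end{itemize}

Later work has concentrated on the behavior of particular estimators. Bhattacharya, Das and Mukherjee \cite{BDM} characterize consistency and asymptotic normality of the Horvitz--Thompson estimator under subgraph sampling. Mandal and Chatterjee \cite{MC} obtain limit laws under neighborhood sampling of a stochastic block model. Oguz-Alper and Zhang \cite{OZ} construct unbiased motif estimators for larger radii. To our knowledge, the three questions have remained open.

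\subsection{Sampling model}

Let $G=(V,E)$ be a finite simple graph and let $r\ge1$ be an integer. The sample $S\subset V$ contains each vertex independently with probability $p$, and $q=1-p$. A vertex is \emph{explored} if its distance from $S$ is at most $r-1$. We observe $V$, $S$, and all edges with an explored endpoint. For $r=1$ this is the neighborhood sampling model of \cite{KW}. For general $r$ it is $r$-wave snowball sampling, the $r$-hop model of \cite[Section 6]{KW}.

Fix a connected graph $h$ with $k\ge2$ vertices. A \emph{copy} of $h$ is a vertex set that induces a graph isomorphic to $h$. Let $\s(h,G)$ be the number of copies in $G$ and let $\sfd(G)$ be the maximum degree. For positive integers $s$ and $d$, the minimax risk is
\[
R_r=\inf_{\widehat\s}\ \sup_{G:\ \sfd(G)\le d,\ \s(h,G)\le s}\E_G|\widehat\s-\s(h,G)|^2 .
\]
As in \cite{KW}, the number of vertices of $G$ is not restricted.

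\subsection{Main results}

For $W\subset V(h)$, let $B(W)$ be the set of vertices of $h$ within distance $r-1$ of $W$. Call $W$ \emph{revealing} if $B(W)$ misses at most one vertex. Sampling a revealing set shows all edges and non-edges of the motif. Define
\begin{equation}\label{eq:par}
\gamma=\min\{|W|: W\text{ is revealing}\},\qquad \beta=\min_{u\ne v}|B(\{u,v\})|,
\end{equation}
and
\begin{equation}\label{eq:psi}
\psi=\begin{cases} d^{k-\gamma}/p^{\gamma}, & pd\le1,\\ d^{k-\beta}/p^{\beta}, & pd\ge1.\end{cases}
\end{equation}
Our main result is that, for all $p\in(0,1)$, $s\ge1$ and $d>\sfd(h)$,
\begin{equation}\label{eq:rate}
R_r\asymp q^\beta\,(s\psi\wedge s^2),
\end{equation}
with constants depending only on $k$. We prove this for every connected $h$ when $r\ne2$. For $r=2$ there is one gap, described in Theorem~\ref{thm:r}.

For $r=1$ we have $\gamma=k-1$ and $\beta=2$ for every motif, so the answer to the first question is yes (Theorem~\ref{thm:one}). For $k\ge3$ and small $\epsilon$, the sampling ratio needed for relative error $\epsilon$ is therefore of order
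\[
\max\Big\{\Big(\frac{d}{s\epsilon^2}\Big)^{\frac1{k-1}},\ \Big(\frac{d^{k-2}}{s\epsilon^2}\Big)^{\frac12}\Big\},
\]
provided this quantity is small.

\begin{remark}\label{rmk:max}
In \cite[Theorem 3]{KW}, and in the conjecture that follows it, the terms $d/p^{k-1}$ and $d^{k-2}/p^2$ are combined by a minimum. This agrees with \eqref{eq:psi} for $k\le3$. For $k\ge4$, the variance calculation in \cite{KW} gives \eqref{eq:psi}, which is the \emph{maximum} of the two terms. The version with the minimum is false by Theorem~\ref{thm:one}, so we read the conjecture with this correction. For four-vertex motifs other than $K_4$ and $pd>1$, the lower bound in \cite[Appendix D]{KW} is $sd/p^3\wedge s^2$. Our result is thus an improvement already for $k=4$.
\end{remark}

For $r\ge2$ the shape of the motif matters, as these examples show.
\begin{center}
\begin{tabular}{c|c|c}
motif & $\gamma$ & $\beta$\\ \hline
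clique $K_k$ & $1$ & $k$\\
path $P_k$ & $\lceil (k-1)/(2r-1)\rceil$ & $k\wedge(r+1)$\\
cycle $C_k$ & $\lceil (k-1)/(2r-1)\rceil$ & $k\wedge 2r$
\end{tabular}
\end{center}
For triangles, for instance, a second wave lowers $\psi$ from $d/p^2$ to $d^2/p\wedge1/p^3$, which stays bounded as $d$ grows.

The third question also has a positive answer (Theorem~\ref{thm:adapt}). The adaptive estimator of \cite[Theorem 4]{KW} applies to edges and has variance $O(|V|d/p^2\wedge|E|d/p)$. Ours has the optimal variance $O(|E|(1/p^2\wedge d/p))$ for edges, and it applies to every motif and radius.

The lower bounds follow the scheme of \cite{KW,KWcc}, which builds a large graph out of two small graphs that are hard to tell apart. We also use their device of expanding vertices into cliques or independent sets, which for independent sets goes back to \cite{ELS}. The difficulty for a general motif is that expansion creates unintended copies, and we control these through the twin classes of $h$. When $r\ge2$ and $pd\le1$, we also replace the matching of subgraph counts by \emph{masking}. We add many $h$-free components, so that any observation that an $h$-free graph could have produced carries no information.

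\subsection{Notations}

Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $k$. A graph is \emph{$h$-free} if it has no copy of $h$. To \emph{toggle} a pair of vertices is to change it from an edge to a non-edge, or conversely. Distinct vertices $u,v$ are \emph{true twins} if $N[u]=N[v]$ and \emph{false twins} if $N(u)=N(v)$.

No vertex has twins of both kinds. Indeed, if $N[u]=N[v]$ and $N(u)=N(w)$ with $u,v,w$ distinct, then $v\in N(w)$, so $w\in N(u)=N(w)$, which is impossible. Hence $V(h)$ splits into \emph{twin classes}. Each is a singleton, a \emph{true class} (a clique of size at least two), or a \emph{false class} (an independent set of size at least two). Contracting each class to a vertex gives a simple graph $Q(h)$.

We call $h$ \emph{exceptional} if a single orbit of the automorphism group of $Q(h)$ contains a singleton, a true class and a false class. This requires twins of both kinds. In particular, no clique and no triangle-free motif is exceptional.

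\subsection{Organization}

Section~\ref{sec:upper} states the theorems, constructs the estimators and bounds their variances. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:disc} lists what remains open.

\section{Methodologies and performance guarantees}\label{sec:upper}

\subsection{Neighborhood sampling}

\begin{theorem}[Radius one]\label{thm:one}
Let $h$ be any connected graph on $k\ge2$ vertices. For all $p\in(0,1)$, $s\ge1$ and $d>\sfd(h)$,
\[
R_1\asymp\begin{cases}\dfrac{sd}{p^{k-1}}\wedge s^2, & pd\le1,\\[3mm]
q^2\Big(\dfrac{sd^{k-2}}{p^2}\wedge s^2\Big), & pd\ge1.\end{cases}
\]
\end{theorem}

\begin{theorem}[Larger radii]\label{thm:r}
Let $h,p,s,d$ be as in Theorem~\ref{thm:one} and let $r\ge2$. Then \eqref{eq:rate} holds, unless $r=2$, $h$ is exceptional and $pd<1$. In that case
\[
sp^{-\gamma}\wedge s^2\lesssim R_2\lesssim s\psi\wedge s^2,
\]
so that \eqref{eq:rate} still holds when $d$ is bounded.
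\end{theorem}

\begin{remark}
The condition $d>\sfd(h)$ cannot be dropped. If $d<\sfd(h)$, there are no copies. If $h=C_4$ and $d=2$, a copy is recognized from two opposite vertices. The number of sampled opposite pairs, divided by $2p^2$, is then unbiased with variance at most $s/p^2$, rather than $s/p^3$.
\end{remark}

We prove the upper bounds here. Say that two copies \emph{touch} if they intersect or are joined by an edge.

\begin{lemma}\label{lem:count}
\textup{(a)} If $\sfd(G)\le d$, a nonempty set $A$ lies in at most $(kd)^{k-|A|}$ copies.

\textup{(b)} Let $T$ be a copy whose vertices have degree at most $n$ in $G$, and let $0\le t\le k$. At most $2^k(2kn)^{k-t}$ copies $T'$ with the same property touch $T$ and satisfy $|T\cap T'|=t$.
\end{lemma}
\begin{proof}
In (a), since $h$ is connected, the remaining vertices of the copy can be listed so that each is adjacent to $A$ or to an earlier one. In (b), choose $T\cap T'$ and list $T'\setminus T$ in the same way, starting from $T$.
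\end{proof}

Put $b_v=\mathbf 1\{v\in S\}$, $\eta_v=b_v/p$ and $\xi_v=1-\eta_v$. Write $\eta_A$ and $\xi_A$ for the products over $v\in A$. For a copy $T$, let $\mathcal W_T$ be the family of revealing subsets of $G[T]$ of size $\gamma$, and set
\begin{equation}\label{eq:LU}
L_T=\frac1{|\mathcal W_T|}\sum_{W\in\mathcal W_T}\eta_W,\qquad
U_T=\sum_{Z\subset T,\ |Z|<\beta}\xi_Z\,\eta_{T\setminus Z}.
\end{equation}
The estimators are $\slo=\sum_TL_T$ and $\shi=\sum_TU_T$, where the sums run over all copies. For $r=1$, $\shi$ is the high-degree estimator of \cite{KW}.

Both can be computed from the data. If $|Z|<\beta$, then $T\setminus Z$ is revealing: two vertices $u,v$ outside $B(T\setminus Z)$ would satisfy $B(\{u,v\})\subset Z$. Hence $L_T$ and $U_T$ vanish unless $S$ contains a revealing subset of $T$, and in that event $G[T]$ is observed.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:one} and~\ref{thm:r}]
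We use the Hoeffding decomposition \cite{Hoeffding}. The variables $\xi_A$ are orthogonal, with $\E\xi_A^2=(q/p)^{|A|}$. Substituting $\eta_v=1-\xi_v$ writes $L_T-1$ as a combination of the $\xi_A$ with $A\subset T$ and $1\le|A|\le\gamma$. Since $\sum_{Z\subset T}\xi_Z\eta_{T\setminus Z}=1$, we also have
\[
U_T-1=-\sum_{Z\subset T,\ |Z|\ge\beta}\xi_Z\prod_{v\in T\setminus Z}(1-\xi_v),
\]
which involves only sets with $|A|\ge\beta$. All coefficients are at most $2^k$ in absolute value. In particular $\E L_T=\E U_T=1$, so both estimators are unbiased.

Let $s_G=\s(h,G)$ and let $\nu_A$ be the number of copies containing $A$. For $i\ge1$, Lemma~\ref{lem:count}(a) gives
\[
\sum_{|A|=i}\nu_A^2\le\binom ki s_G\max_{|A|=i}\nu_A\lesssim s_G\,(d^{k-i}\wedge s_G).
\]
By orthogonality,
\begin{equation}\label{eq:var}
\Var[\slo]\lesssim s_G\sum_{i=1}^{\gamma}\frac{d^{k-i}}{p^i},\qquad
\Var[\shi]\lesssim q^\beta s_G\sum_{i=\beta}^{k}\frac{d^{k-i}\wedge s_G}{p^i}.
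\end{equation}
If $pd\le1$, the first bound is $\lesssim s_G\psi$. Here $p\le1/2$ because $d\ge2$, so $q^\beta\asymp1$. If $pd\ge1$, the second bound is $\lesssim q^\beta s_G\psi$.

It remains to show $R_r\lesssim q^\beta s^2$. For $p\le1/2$ use the estimator $0$, and for $p>1/2$ use the second bound in \eqref{eq:var}.
\end{proof}

\subsection{Adaptation to the maximum degree}

The choice between $L_T$ and $U_T$ can be made separately for each copy, from the sample just outside it. Let $\partial T$ be the set of vertices outside $T$ with a neighbor in $T$. The set $S\cap\partial T$ is observed, because sampled vertices are explored. For $p\le1/2$ define
\begin{equation}\label{eq:adapt}
\theta_T=\mathbf 1\{|S\cap\partial T|<2k\},\qquad
\widehat\s=\sum_T\big[\theta_TL_T+(1-\theta_T)U_T\big].
\end{equation}
For $p>1/2$ let $\widehat\s=\shi$. This estimator depends only on $h$, $r$ and $p$.

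\begin{theorem}\label{thm:adapt}
For every connected $h$, every $r\ge1$ and every graph $G$, the estimator $\widehat\s$ is unbiased. For every $d\ge\sfd(G)\vee2$,
\[
\Var_G[\widehat\s]\lesssim q^\beta\,\s(h,G)\,\psi .
\]
\end{theorem}

\begin{proof}
The case $p>1/2$ follows from \eqref{eq:var}, so let $p\le1/2$. Since $\theta_T$ is independent of $(b_v)_{v\in T}$, each summand in \eqref{eq:adapt} has mean one. With $\Delta_T=U_T-L_T$,
\[
\widehat\s=\slo+\sum_T(1-\theta_T)\Delta_T=\shi-\sum_T\theta_T\Delta_T .
\]
By \eqref{eq:var}, it suffices to bound the second moment of the first sum when $pd\le1$, and of the second sum when $pd\ge1$.

In either sum, the cross term of two copies $T,T'$ that do not touch has mean zero. Indeed, $(b_v)_{v\in T}$ then enters only through $\Delta_T$, and $\E\Delta_T=0$. For the other pairs, use $|\Delta_T|\lesssim\prod_{v\in T}(1+\eta_v)$, together with $\E(1+\eta_v)=2$ and $\E(1+\eta_v)^2\le4/p$. This gives
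\[
\E|\Delta_T\Delta_{T'}|\lesssim p^{-|T\cap T'|}.
\]
The variable $Y=|S\cap(\partial T\setminus T')|$ is independent of $\Delta_T\Delta_{T'}$.

\paragraph{Case I: $pd\le1$.}
If $\theta_T=0$ then $Y\ge k$, and $\Prob[Y\ge k]\le(kdp)^k$. By Lemma~\ref{lem:count}(b),
\[
\E\Big(\sum_T(1-\theta_T)\Delta_T\Big)^2\lesssim s_G\sum_{t=0}^kd^{k-t}p^{-t}(pd)^k\lesssim s_Gd^k\le s_G\psi .
\]

\paragraph{Case II: $pd\ge1$.}
Put $n_T=|\partial T|+k$, which bounds the degrees of the vertices of $T$. At the cost of a factor two, consider only pairs with $n_{T'}\le n_T$. If $\theta_T=1$ then $Y<2k$. Since $|\partial T\setminus T'|\ge n_T-2k$,
\[
\Prob[Y<2k]\le4^k\,\E2^{-Y}\le4^k(1-p/2)^{n_T-2k}\lesssim e^{-pn_T/2}.
\]
Lemma~\ref{lem:count}(b) with $n=n_T$ now gives
\[
\E\Big(\sum_T\theta_T\Delta_T\Big)^2\lesssim p^{-k}\sum_T\sum_{t=0}^k(pn_T)^{k-t}e^{-pn_T/2}\lesssim s_Gp^{-k}\le s_G\psi .\qedhere
\]
\end{proof}

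\section{Lower bounds}\label{sec:lower}

\subsection{Auxiliary results}

For a fixed or random graph $H$, let $P_H$ be the law of the labeled observation. We use the following fact repeatedly. \emph{If $H'$ differs from $H$ only on pairs of vertices that are both unexplored in $H$, then the same set $S$ gives the same observation in both graphs.} This holds because exploration from $S$ reads only the neighborhoods of explored vertices.

The first lemma is a variant of \cite[Theorem 5]{KW}, which comes from \cite{KWcc}. We need it over the whole range of total variation distances.

\begin{lemma}\label{lem:amp}
Let $H_0,H_1$ be random graphs on the same vertex set, with maximum degree at most $d$. Suppose that $\s(h,H_i)=m_i$ is nonrandom, that $m_0\ne m_1$, and that $m_0\vee m_1\le m\le s$. If $\TV(P_{H_0},P_{H_1})\le\pi$ with $0<\pi<1$, then
\[
R_r\gtrsim(1-\pi)\,\frac{(m_1-m_0)^2}{m^2}\Big(\frac{sm}{\pi}\wedge s^2\Big).
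\]
\end{lemma}
\begin{proof}
Let $M=\lfloor s/m\rfloor\ge s/(2m)$. For $\tau\in\{0,1\}^M$, take the disjoint union of independent graphs distributed as $H_{\tau_1},\dots,H_{\tau_M}$. Since $h$ is connected, this graph has $Mm_0+(m_1-m_0)|\tau|\le s$ copies, where $|\tau|=\sum_j\tau_j$.

We can write $P_{H_i}=(1-\pi)P_*+\pi P_i'$ with $P_*$ not depending on $i$. The data can therefore be simulated from the experiment in which each bit $\tau_j$ is shown with probability $\pi$ and erased otherwise. Thus $R_r\ge(m_1-m_0)^2R'$, where $R'$ is the minimax risk for $|\tau|$ in that experiment.

The uniform prior on $\tau$ gives $R'\ge M(1-\pi)/4$. Next take i.i.d.\ Bernoulli$(\alpha)$ bits, with $\alpha\in\{\frac12,\frac12+\delta\}$ and $\delta=\frac14(1\wedge(M\pi)^{-1/2})$. The two laws of the data have Kullback--Leibler divergence at most $4M\pi\delta^2\le1/4$. By Pinsker's inequality their total variation distance is at most $1/2$. By Le Cam's two-point bound \cite[Chapter 2]{Tsybakov}, every estimator of $M\alpha$ has mean squared error at least $(M\delta)^2/8$ under one of them. Since $\Var\,|\tau|\le M/4$,
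\[
\frac1{128}\Big(\frac M\pi\wedge M^2\Big)\le2R'+\frac M2\le\frac{4R'}{1-\pi}.\qedhere
\]
\end{proof}

Call a graph $F$ \emph{maskable} if, for every $S\subset V(F)$ with $|S|<\gamma$, some $h$-free graph $F_S$ on $V(F)$ gives the same observation from $S$ as $F$ does.

\begin{lemma}[Masking]\label{lem:mask}
Let $F$ be maskable, and suppose that $F$ and all the $F_S$ have maximum degree at most $d$. For every $\delta>0$ there are random graphs $H_0,H_1$ on a common vertex set, of maximum degree at most $d$, such that $\s(h,H_0)=0$, $\s(h,H_1)=\s(h,F)$ and
\[
\TV(P_{H_0},P_{H_1})\le\Prob[\Bin(|V(F)|,p)\ge\gamma]+\delta .
\]
\end{lemma}
\begin{proof}
Let $F_*$ be a uniformly chosen member of the finite family $(F_S)$. Let $H_0$ be the disjoint union of $\ell$ independent graphs distributed as $F_*$. Obtain $H_1$ by replacing a uniformly chosen one of them by $F$.

Write $P_F=(1-\pi)P'+\pi P''$, where $\pi=\Prob[|S|\ge\gamma]$ and $P'$ is the conditional law given $|S|<\gamma$. Every observation in the support of $P'$ has positive probability under $P_{F_*}$. So $\rho=dP'/dP_{F_*}$ exists, is bounded, and has mean one under $P_{F_*}$. With $Y_1,\dots,Y_\ell$ i.i.d.\ from $P_{F_*}$,
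\[
\TV(P_{H_0},P_{H_1})\le\pi+\frac12\,\E\Big|\frac1\ell\sum_{j=1}^\ell\rho(Y_j)-1\Big|\le\pi+\sqrt{\frac{\Var\,\rho(Y_1)}{\ell}} .
\]
Take $\ell$ large.
\end{proof}

The bound in Lemma~\ref{lem:amp} is continuous in $\pi$, so we let $\delta\to0$ whenever we combine the two lemmas.

A \emph{cell partition} of a graph divides its vertices into cliques and independent sets, called cells, so that between any two cells either all edges or no edges are present. Its \emph{pattern} is the resulting graph on the cells. Vertices in different cells are at the same distance as their cells are in the pattern. If the pattern is connected and has at least two vertices, then vertices in the same cell are at distance at most two.

Two vertices of a copy of $h$ that share a cell are twins in that copy. They are true twins if the cell is a clique and false twins otherwise. Consequently,
\begin{equation}\label{eq:cell}
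\text{each cell meets at most one twin class of any copy of $h$.}
\end{equation}

\begin{lemma}\label{lem:cell}
Partition $V(h)$ into classes using \textup{(i)} all twins, \textup{(ii)} true twins only, or \textup{(iii)} false twins only, and let $Q$ be the pattern of this partition. Let $F$ have a cell partition with $|V(Q)|$ cells and pattern $J$. In case \textup{(ii)} assume that all cells are cliques, and in case \textup{(iii)} that all are independent. Then every copy of $h$ in $F$ places each class in a single cell, and the resulting map is an isomorphism from $Q$ to $J$. In particular, $F$ is $h$-free if $J$ is obtained from $Q$ by toggling one pair.
\end{lemma}
\begin{proof}
In each case a cell meets at most one class. There are as many cells as classes, so each class occupies exactly one cell and every cell is occupied. The copy is induced, so this bijection preserves edges and non-edges. Toggling one pair changes the number of edges, which gives the last statement.
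\end{proof}

\subsection{The high-degree regime}

We prove that $R_r\gtrsim q^\beta(s\psi\wedge s^2)$ when $pd\ge1$, for every $h$ and $r$. Choose $u\ne v$ with $|B(\{u,v\})|=\beta$. If some such pair consists of true twins, choose that pair.

First suppose $d<k$, so that $\psi\lesssim1$. Let $H_1=h$, and let $H_0$ be $h$ with $\{u,v\}$ toggled. Then $H_0$ is $h$-free and has maximum degree at most $\sfd(h)+1\le d$. The observations agree whenever $S$ misses $B(\{u,v\})$. Lemma~\ref{lem:amp} with $m=1$ and $1-\pi=q^\beta$ gives $R_r\gtrsim q^\beta s$, as required. From now on let $d\ge k$.

\paragraph{The classes.}
If $u,v$ are true twins, use partition (iii) of Lemma~\ref{lem:cell} and independent cells. Otherwise use partition (ii) and clique cells. In both cases $u$ and $v$ lie in different classes $x$ and $y$, and
\[
x\cup y\subset B(\{u,v\}).
\]
In the first case this holds because a vertex with a true twin has no false twin. In the second case it holds for $r\ge2$ because true twins are adjacent. For $r=1$ every pair attains $\beta$, so the second case arises only when $h$ has no true twins.

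Let $\mathcal B$ be the set of classes within distance $r-1$ of $\{x,y\}$ in $Q$. It follows that the union of the classes in $\mathcal B$ is exactly $B(\{u,v\})$.

\paragraph{The graphs.}
For integers $1\le a\le n$, let $H_1$ have pattern $Q$. The cell $V_z$ of a class $z$ has $|z|a$ vertices if $z\in\mathcal B$, and $|z|n$ vertices otherwise. Call the cells of $\mathcal B$ \emph{small}. Obtain $H_0$ by toggling all pairs between $V_x$ and $V_y$. Both graphs have at most $kn$ vertices, and $H_0$ is $h$-free by Lemma~\ref{lem:cell}. We claim that $m=\s(h,H_1)$ satisfies
\begin{equation}\label{eq:m}
m\asymp a^\beta n^{k-\beta}.
\end{equation}
Choosing $|z|$ vertices from each $V_z$ gives at least $a^\beta n^{k-\beta}$ copies. Conversely, by Lemma~\ref{lem:cell}, any copy places each class $z$ in $V_{\sigma z}$ for some automorphism $\sigma$ of $Q$. The classes placed in small cells are those within distance $r-1$ of $\{\sigma^{-1}x,\sigma^{-1}y\}$. Their union contains $B(\{u',v'\})$ for any $u'\in\sigma^{-1}x$ and $v'\in\sigma^{-1}y$. By the minimality in \eqref{eq:par}, every copy thus has at least $\beta$ vertices in small cells. Since $a\le n$, this proves \eqref{eq:m}.

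\paragraph{The parameters.}
Put $n_0=\lfloor d/k\rfloor$ and $a_0=\lfloor1/p\rfloor\wedge n_0$. Then $n_0\asymp d$ and $a_0\asymp1/p$. Move from $(a,n)=(1,1)$ to $(a_0,n_0)$, increasing one coordinate by one at each step and keeping $a\le n$. At the start $H_1$ is isomorphic to $h$, so $m=1$. At the end $m\asymp\psi$. By \eqref{eq:m}, each step changes $m$ by a bounded factor. The last pair with $m\le s$ therefore has $m\asymp\psi\wedge s$, and we fix this pair.

If none of the $a\beta$ vertices in small cells is sampled, then $V_x\cup V_y$ is unexplored and the two observations agree. This has probability $q^{a\beta}\ge(q/4)^\beta$. To see the inequality, note that $a=1$ if $p>1/2$, and $q^a\ge q^{1/p}\ge1/4$ if $p\le1/2$. Lemma~\ref{lem:amp} now gives
\[
R_r\gtrsim q^\beta sm\asymp q^\beta(s\psi\wedge s^2).
\]

\subsection{The low-degree regime}

Now let $pd\le1$. Then $p\le1/2$, and hence $q\ge4^{-p}$.

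The graph $h$ is itself maskable. A set of fewer than $\gamma$ vertices leaves two vertices unexplored, and toggling that pair gives an $h$-free graph of maximum degree at most $d$. We have $\Prob[\Bin(k,p)\ge\gamma]\lesssim p^\gamma$ and $\Prob[\Bin(k,p)=0]\gtrsim1$. So Lemmas~\ref{lem:amp} and~\ref{lem:mask} give, for every $h$ and $r$,
\begin{equation}\label{eq:base}
R_r\gtrsim sp^{-\gamma}\wedge s^2 .
\end{equation}
This is the lower bound stated for the exceptional case of Theorem~\ref{thm:r}.

To gain the factor $d^{k-\gamma}$, set $\Lambda=k^22^{k^2}$. For each $n\ge1$ we will construct random graphs $H_0,H_1$ of maximum degree at most $\Lambda n$, with nonrandom counts $m_0,m_1$, such that
\begin{equation}\label{eq:goal}
m_0\vee m_1\le(\Lambda n)^k,\qquad|m_1-m_0|\ge n^k,\qquad
\TV(P_{H_0},P_{H_1})\le\Prob[\Bin(\Lambda n,p)\ge\gamma]+\delta,
\end{equation}
where $\delta>0$ is arbitrary.

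This suffices. Take $n=\lfloor(d\wedge s^{1/k})/\Lambda\rfloor$. If $n=0$, then $d$ or $s$ is bounded, and \eqref{eq:base} is already the required bound. If $n\ge1$, then $p\Lambda n\le1$, so $\pi=\Prob[\Bin(\Lambda n,p)\ge\gamma]$ satisfies $\pi\lesssim(pn)^\gamma$ and $1-\pi\ge q^{\Lambda n}\ge1/4$. Lemma~\ref{lem:amp} yields
\[
R_r\gtrsim sn^k(pn)^{-\gamma}\wedge s^2 .
\]
If $d\le s^{1/k}$, then $n\asymp d$ and this is of order $s\psi\wedge s^2$. Otherwise $n^k\asymp s$, and since $pn\le1$ it is of order $s^2$.

\subsubsection{Radius one}

Here $\gamma=k-1$. We use the familiar fact that the even and odd halves of a discrete cube have the same proper marginals, as in secret sharing \cite{NS}.

Let $\mathcal E_0$ and $\mathcal E_1$ be the sets of graphs on $[k]=\{1,\dots,k\}$ with an even and an odd number of edges, respectively. For a graph $g$ on $[k]$, let $g[n]$ have pattern $g$ and independent cells $\{j\}\times[n]$. Let $H_i$ be the disjoint union of the graphs $g[n]$, $g\in\mathcal E_i$, placed in uniformly random order on fixed blocks of vertices. Each $H_i$ has at most $\Lambda n$ vertices, which gives the degree bound and the first part of \eqref{eq:goal}.

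Writing $e(g)$ for the number of edges of $g$, we have
\[
m_0-m_1=\sum_{T\subset[k]\times[n],\ |T|=k}\ \sum_g(-1)^{e(g)}\,\mathbf 1\{T\text{ is a copy of $h$ in }g[n]\}.
\]
If $T$ misses the cell of some $u\in[k]$, fix $v\ne u$. Toggling $\{u,v\}$ in $g$ reverses the sign and preserves the indicator, so the inner sum is zero. Each of the $n^k$ sets that meet all cells contributes $(-1)^{e(h)}k!/|\mathrm{Aut}(h)|$. Hence $|m_1-m_0|\ge n^k$.

Finally, condition on a sample with $|S|\le k-2$. There are two indices $u,v\in[k]$ whose cells are unsampled in every block. Toggling $\{u,v\}$ in all the patterns turns a uniform ordering of $\mathcal E_0$ into a uniform ordering of $\mathcal E_1$, and it does not change the observation. Thus $\TV(P_{H_0},P_{H_1})\le\Prob[|S|\ge k-1]$. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:one}. \qed

\subsubsection{Larger radii}

Let $Q=Q(h)$. Let $F$ have pattern $Q$, with a cell $V_x$ of $kn$ vertices for each twin class $x$. Make $V_x$ independent if $x$ is a false class, and a clique otherwise. Then $F$ has at most $k^2n$ vertices. Choosing $|x|$ vertices from each $V_x$ gives at least $n^k$ copies. By Lemma~\ref{lem:mask}, the next lemma proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:r}.

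\begin{lemma}\label{lem:twin}
If $r\ge3$, or if $r=2$ and $h$ is not exceptional, then $F$ is maskable.
\end{lemma}

\begin{proof}
If $\gamma=1$, then $S$ is empty and the edgeless graph will do. So let $\gamma\ge2$. Then $h$ is not a clique, and $Q$ has $\kappa\ge2$ vertices.

Fix $S$ with $|S|<\gamma$. We will change $F$ only on pairs of unexplored vertices. We may therefore assume that the set explored by $S$ is maximal under inclusion, among samples of size less than $\gamma$.

Let $D$ be the set of classes whose cells meet $S$. Call a class \emph{far} if its distance from $D$ in $Q$ is at least $r$. When $r=2$, call a class \emph{partial} if it is a false class in $D$ with no neighbor in $D$. When $r\ge3$, no class is partial. Far cells are wholly unexplored. In a partial cell, only the sampled vertices are explored. All other cells are wholly explored.

A partial cell contains exactly one sampled vertex. If it contained two, moving one of them to an adjacent cell would explore the whole partial cell and lose nothing. This contradicts maximality, because the cell has more than $|S|$ vertices.

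\paragraph{Case I: two classes are far.}
Toggle all pairs between their cells. The result is $h$-free by Lemma~\ref{lem:cell}.

\paragraph{Case II: there are $t\ge1$ partial classes.}
Here $r=2$. Let $Z$ be the set of unexplored vertices, and form $F'$ by adding all edges within $Z$. Splitting each partial cell into its sampled vertex and the rest gives a cell partition of $F'$ with $\kappa+t$ cells. If $h$ has $f$ false classes, then at most $f-t$ of these cells are not cliques.

Suppose $T$ is a copy of $h$ in $F'$. A false class of $T$ that lies in a single cell needs a cell that is not a clique. By \eqref{eq:cell}, at least $t$ false classes therefore meet two or more cells. By \eqref{eq:cell} again, $T$ meets at least $\kappa+t$ cells, that is, all of them.

Fix one partial class $x$, and let $w$ be the sampled vertex of $V_x$. Form $W\subset T$ by choosing one vertex for each class in $D$:
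\begin{itemize}
\item for $x$, a vertex $z\in T\cap(V_x\setminus\{w\})$;
\item for every other partial class, its sampled vertex;
\item for every remaining class $y\in D$, any vertex of $T\cap V_y$.
\end{itemize}
Every vertex of $Z$ is equal or adjacent to $z$ in $F'$. Every explored vertex lies in a cell adjacent to a cell of $D$, or lies in a clique cell of $D$, or is the sampled vertex of a partial cell. So every explored vertex except $w$ is equal or adjacent to a vertex of $W$. Thus $W$ is revealing in $F'[T]$, and $|W|=|D|<\gamma$. This contradiction shows that $F'$ is $h$-free.

\paragraph{Case III: no class is partial and at most one is far.}
Let $F'$ be obtained from $F$ by switching the far cell, if there is one, from a clique to an independent set or conversely.

Let $T$ be any copy in $F$ or in $F'$. By Lemma~\ref{lem:cell} it meets every cell. Choose one vertex of $T$ in each cell of $D$. Within $T$, these fewer than $\gamma$ vertices are at distance at most $r-1$ from every vertex outside the far cell. They cannot be revealing. Hence a far class $x$ exists, and
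\begin{equation}\label{eq:two}
\text{every copy in $F$ or in $F'$ has at least two vertices in $V_x$.}
\end{equation}
Some copy in $F$ has exactly $|x|$ vertices in $V_x$, so $x$ is not a singleton.

Suppose that $F'$ contains a copy. By Lemma~\ref{lem:cell}, it defines an automorphism $\sigma$ of $Q$ that sends true classes to clique cells of $F'$ and false classes to independent cells of $F'$. Let $O$ be the orbit of $x$ under the automorphism group of $Q$.

We claim that $O$ contains a singleton. If not, then since $\sigma$ permutes $O$, the number of clique cells of $F'$ in $O$ equals the number of true classes in $O$. That is also the number of clique cells of $F$ in $O$. But these two numbers of clique cells differ by one, which proves the claim.

If $r\ge3$, take an automorphism $\varphi$ of $Q$ such that $\varphi x$ is a singleton. Choose one vertex of $h$ in each class of $\varphi D$. Every class other than $\varphi x$ is within distance $r-1$ of $\varphi D$, and vertices in the same class are within distance $2\le r-1$ of each other. The chosen set is therefore revealing, which contradicts $|D|<\gamma$.

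If $r=2$, then \eqref{eq:two} shows that $\sigma^{-1}x$ is not a singleton. It is placed in the switched cell, so it is a false class if $x$ is true and a true class if $x$ is false. Thus $O$ contains classes of all three kinds, and $h$ is exceptional, contrary to assumption.

In both cases $F'$ is $h$-free.
\end{proof}

\section{Discussion}\label{sec:disc}

Three problems remain.
\begin{itemize}
\item We have not proved \eqref{eq:rate} for exceptional motifs when $r=2$ and $1\ll d\ll1/p$. Theorem~\ref{thm:r} gives the exponent of $p$ there but not that of $d$. Only the last step of Lemma~\ref{lem:twin} fails: an automorphism can move a sampled clique cell to a false class, which one sampled vertex does not fully explore. We do not know whether the rate is actually smaller for some such motif.
\item Masking uses many $h$-free components. If the number of vertices of $G$ is also constrained, the risk may be smaller than \eqref{eq:rate}, although our upper bounds still apply.
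\item Our results concern induced copies. We have not addressed the question in \cite[Section 6]{KW} about copies that need not be induced.
\end{itemize}

\end{document}
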